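\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Zip}{\mathsf{Zip}}
\DeclareMathOperator{\Tri}{\mathsf{Tri}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\dR}{\mathsf{dR}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\dB}{\mathfrak B}
\newcommand{\dX}{\mathfrak X}
\newcommand{\cL}{\mathcal L}
\newcommand{\sB}{\mathsf B}

\title{Derived $F$--zips over a perfect field}
\author{Claude}
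\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify derived $F$--zips, that is, perfect $F$--gauges modulo $p$, over a perfect field. The problem is tame, and every indecomposable object is a band. This extends the classification of Moonen and Wedhorn to the de Rham cohomology of arbitrary smooth proper varieties. Unlike classical $F$--zips, some bands have continuous parameters. For odd $p$ we construct a family of smooth projective threefolds along which such a parameter varies.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth proper variety over a perfect field $k$ of characteristic $p>0$. Its de Rham cohomology carries the Hodge filtration and the conjugate filtration, which are linked by the Cartier isomorphism. This structure is the source of the Hasse invariant and of the Ekedahl--Oort stratification.

If the Hodge--de Rham spectral sequence degenerates, each space $H^n_{\mathrm{dR}}(X)$ is an \emph{$F$--zip}. For algebraically closed $k$, these objects are well understood.

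\begin{itemize}
\item Kraft \cite{Kr} classified the finite commutative group schemes killed by $p$, by a method going back to Gelfand and Ponomarev \cite{GP}. This covers $H^1_{\mathrm{dR}}$ of abelian varieties and underlies the stratification of \cite{Oo}.
\item Moonen and Wedhorn \cite{MW} classified all $F$--zips. There are only \emph{finitely many} with given Hodge numbers.
\item Pink, Wedhorn and Ziegler \cite{PWZ} extended this to $F$--zips with reductive structure group.
\end{itemize}

\noindent
Degeneration can fail, already for surfaces \cite{Mu} and even for varieties which lift to the Witt vectors \cite{Pe}. Much less is known in this case.

\begin{itemize}
\item Yaylali \cite{Ya} introduced \emph{derived $F$--zips}, attached one to every smooth proper morphism, and studied their moduli stack. He related the degenerate ones to classical $F$--zips and applied the theory to Enriques surfaces.
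\item Over $k$, derived $F$--zips are the mod $p$ version of the complexes of $F$--gauges of Ekedahl, Fontaine and Jannsen \cite{Ek,FJ}, see also \cite{Bh}. With integral coefficients no complete classification is expected, even for the torsion objects called dominoes, see Zhang \cite{Zh}.
\end{itemize}

\noindent
This leaves two questions which, to our knowledge, have not been answered. Can derived $F$--zips be classified? Does the finiteness theorem of Moonen and Wedhorn persist, at least for those which come from varieties? We answer the first positively and, for odd $p$, the second negatively.

\medskip
\noindent
1.~We classify derived $F$--zips over any perfect field (Theorem \ref{T:main}). Each is a direct sum of \emph{bands} $\sB(w,T)$, where $w$ is a closed walk in an explicit graph and $T$ is an invertible matrix. The proof passes through the functors
$$
\Zip(k)\xrightarrow{\ \FF\ }\Tri(k)\xrightarrow{\ \PP\ }\Rep(\dX),
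$$
both bijective on isomorphism classes. Here $\Tri(k)$ is a category of triples, of the kind used by Burban and Drozd \cite{BD} for complexes on nodal curves, and $\dX$ is a semilinear bunch of chains. For comparison, the double complex of a compact complex manifold decomposes into squares and zigzags, and has no bands \cite{St}.

\medskip
\noindent
2.~Each walk $w$ has a Frobenius twist $\nu(w)\in\ZZ$. Over an algebraically closed field, $w$ gives one indecomposable object if $\nu(w)\ne0$, and one--parameter families if $\nu(w)=0$. The multiplicities of the walks define a finite partition of Ekedahl--Oort type on the base of \emph{every} smooth proper family (Corollary \ref{C:strata}).

\medskip
\noindent
3.~The parameters occur in geometry. For odd $p$ there is a family of smooth projective threefolds over a curve in which each isomorphism class of derived $F$--zips appears only finitely often (Theorem \ref{T:geom}).

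\section{Background on derived $F$--zips}

Throughout, $k$ is a perfect field of characteristic $p$ with Frobenius automorphism $\sigma$. An additive functor is a \emph{representation equivalence} if it is full, essentially surjective and conservative. Such a functor induces a bijection on isomorphism classes which respects direct sums.

\subsection{Definitions}

\begin{definition}[see \cite{Ya}]
A \emph{derived $F$--zip} over $k$ consists of
\begin{itemize}
\item a complex $C$ with a finite decreasing filtration and a complex $D$ with a finite increasing filtration, all graded pieces being perfect;
\item an equivalence $\psi\colon C\to D$ of the underlying complexes;
\item equivalences $\varphi_i\colon\sigma^*\gr^iC\to\gr_iD$ for $i\in\ZZ$.
\end{itemize}
A morphism is a pair of filtered morphisms, together with homotopies expressing compatibility with $\psi$ and the $\varphi_i$. We denote the homotopy category by $\Zip(k)$. The \emph{Hodge numbers} of an object are the dimensions of the spaces $H^n(\gr^iC)$.
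\end{definition}

Classical $F$--zips are the objects whose graded pieces are concentrated in degree zero.

\begin{example}
Let $X$ be smooth and proper. Take $C=D=R\Gamma(X,\Omega^\bullet_X)$, filtered by the stupid and by the canonical truncations of $\Omega^\bullet_X$, respectively. With the inverse Cartier isomorphisms \cite[\S7]{Ka} as the $\varphi_i$, we get a derived $F$--zip $\dR(X)$. Here $H^n(\gr^iC)=H^{n-i}(X,\Omega^i_X)$. The construction works for smooth proper morphisms and commutes with base change.
\end{example}

\subsection{Triples}

\begin{definition}
An object of $\Tri(k)$ is a triple $(C,D,\theta)$. Here $C$ and $D$ are as above, and $\theta$ is a family of linear bijections $\psi\colon H^n(C)\to H^n(D)$ and $\sigma$--linear bijections $\varphi\colon H^n(\gr^iC)\to H^n(\gr_iD)$. A morphism is a pair of morphisms in the filtered derived categories which commutes with $\theta$.
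\end{definition}

\begin{lemma}\label{L:triples}
The natural functor $\FF\colon\Zip(k)\to\Tri(k)$ is a representation equivalence.
\end{lemma}

\begin{proof}
Over a field, every map on cohomology comes from a map of complexes, and the latter is unique up to homotopy. The first fact gives essential surjectivity and the second gives fullness. A morphism of derived $F$--zips is invertible if and only if its two filtered components are.
\end{proof}

\subsection{Filtered complexes over a field}

The spectral sequence of a decreasingly filtered complex $C$ amounts to the following \emph{spectral datum}:
\begin{itemize}
\item spaces $H^n=H^n(C)$, each with a finite decreasing filtration;
\item spaces $E^{i,n}=H^n(\gr^iC)$, each with a flag of boundaries and cycles
\begin{equation}\label{E:flag}
0=B_0\subseteq B_1\subseteq\dots\subseteq B_\infty\subseteq Z_\infty\subseteq\dots\subseteq Z_1\subseteq Z_0=E^{i,n},
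\end{equation}
where $B_\infty=\bigcup B_r$ and $Z_\infty=\bigcap Z_r$;
\item for $r\ge1$, isomorphisms
$$
Z^{i,n}_{r-1}/Z^{i,n}_r\cong B^{i+r,n+1}_r/B^{i+r,n+1}_{r-1},
\qquad Z^{i,n}_\infty/B^{i,n}_\infty\cong\gr^iH^n.
$$
\end{itemize}
Abstract data of this shape and of finite total dimension form a category. Its morphisms are the families of linear maps respecting the flags and the isomorphisms.

We use two kinds of \emph{elementary complexes}. The complex $P(i,n)$ has one basis vector $e$, of filtration weight $i$ and degree $n$. For $r\geq1$, the complex $Q(i,n,r)$ has a basis vector $x$ of weight $i$ and degree $n$, and a basis vector $y=dx$ of weight $i+r$.

\begin{lemma}\label{L:filtered}
Passing from a filtered complex to its spectral datum is a representation equivalence.
\end{lemma}

\begin{proof}
The functor is conservative, since it records the cohomology of the graded pieces. Given a spectral datum, choose bases of the subquotients of all flags which correspond under the given isomorphisms, and lift them. This identifies the datum with that of a sum of elementary complexes.

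It is standard that every object of the filtered derived category is such a sum. Indeed, represent it by a finite--dimensional filtered complex. Split the filtration of each term compatibly with $\operatorname{im}d\subseteq\ker d$, and choose bases of $C^n/\ker d\cong\operatorname{im}d$ adapted to both induced filtrations. The summands with $r=0$ are zero in the filtered derived category.

It remains to prove fullness for sums of elementary complexes. In the flag \eqref{E:flag}, the vectors $y$ come first, by increasing $r$. They are followed by the vectors $e$, and then by the vectors $x$, by decreasing $r$. A morphism of spectral data is a linear combination of identity maps between isomorphic summands and of matrix units which send a basis vector to a strictly earlier one in the same space. Identity maps clearly lift. The matrix units lift as follows, where primes refer to the target summand.
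$$
\begin{array}{|l|l|}
\hline
\text{matrix unit}&\text{filtered chain map}\\ \hline
y\mapsto y',\ r'<r& x\mapsto x',\ y\mapsto y'\\
x\mapsto x',\ r'>r& x\mapsto x',\ y\mapsto y'\\
e\mapsto y'& e\mapsto y'\\
x\mapsto y'\ \text{ or }\ x\mapsto e'&\text{the same map, with }y\mapsto0\\
e\mapsto e'\text{ in }H^n,\ i'>i& e\mapsto e'\\ \hline
\end{array}
$$
In the first two rows, the additional component strictly raises the weight. Hence each chain map induces exactly the required matrix unit.
\end{proof}

Changing the sign of the weights gives the same result for increasing filtrations, with $i-r$ in place of $i+r$.

\section{Tameness of $\Zip(k)$}

\subsection{Closed bunches of chains}

Let $L$ be a totally ordered set. A \emph{flag indexed by $L$} in a finite--dimensional space $U$ is a family of subspaces of the form $U_{\le a}=\bigoplus_{b\le a}U_b$, for some decomposition $U=\bigoplus_{a\in L}U_a$. Its subquotients are denoted by $\gr_aU$.

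\begin{definition}
A \emph{closed bunch of chains} $\dB$ consists of
\begin{itemize}
\item a set of \emph{sites}, and for each site two non--empty totally ordered sets, called \emph{chains}; all chains are disjoint, and their elements are \emph{letters};
\item an involution $a\mapsto a^*$ without fixed points on the set of letters;
\item integers $\nu(a)$ with $\nu(a^*)=-\nu(a)$.
\end{itemize}
We write $a-b$ if $a$ and $b$ lie in the two different chains of one site.

A \emph{representation} $R$ assigns to each site $s$ a finite--dimensional space $R_s$, zero for almost all $s$, with two flags indexed by the chains of $s$. To each letter it assigns a $\sigma^{\nu(a)}$--linear bijection $\tau_a\colon\gr_aR\to\gr_{a^*}R$, such that $\tau_{a^*}=\tau_a^{-1}$. Morphisms in $\Rep(\dB)$ are families of linear maps which preserve the flags and commute with the $\tau_a$.
\end{definition}

\begin{definition}
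A \emph{word} is a sequence of letters $(a_1,\dots,a_l)$ with $a_j^*-a_{j+1}$. Its \emph{reverse} is $(a_l^*,\dots,a_1^*)$. A word $w$ is \emph{cyclic} if also $a_l^*-a_1$. We then read indices modulo $l$ and put $\nu(w)=\sum_j\nu(a_j)$. A cyclic word is \emph{primitive} if it is not a proper power. Two cyclic words are \emph{equivalent} if they differ by rotation and possibly reversal.

A \emph{local system} $\cL$ on a cyclic word $w$ consists of finite--dimensional spaces $U_j$ and $\sigma^{\nu(a_j)}$--linear bijections $t_j\colon U_j\to U_{j+1}$, for $j\in\ZZ/l$. It defines a representation $R(w,\cL)$. Namely, $U_j$ is placed as a direct summand at the site of $a_j$, at the levels $a_{j-1}^*$ and $a_j$ of the two flags. The maps $\tau_a$ are the direct sums of the appropriate $t_j^{\pm1}$.
\end{definition}

In a basis of $U_1$, the \emph{monodromy} $t_l\cdots t_1$ has the form $T\sigma^{\nu(w)}$. Thus local systems of rank $r$ are classified by matrices $T\in\GL_r(k)$ up to
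\begin{equation}\label{E:conj}
T\longmapsto g\,T\,\sigma^{\nu(w)}(g)^{-1},\qquad g\in\GL_r(k).
\end{equation}

For $\nu=0$, the next theorem is a case of the classification of representations of bunches of chains \cite{Bo}. Semilinear results of the same kind are proved in \cite{BC}. We give a direct proof by repeated refinement of flags, an idea used for classical $F$--zips in \cite{Oo,MW}.

\begin{theorem}\label{T:bunch}
Let $\Omega$ be a set of representatives of the equivalence classes of primitive cyclic words of $\dB$. Every representation of $\dB$ is isomorphic to $\bigoplus_{w\in\Omega}R(w,\cL_w)$, with almost all $\cL_w$ zero. The local systems $\cL_w$ are unique up to isomorphism.
\end{theorem}

\begin{proof}
1.~We define a new bunch $\dB'$. Its letters are the pairs $(a,b)$ with $a-b$. For fixed $a$ they form a chain $L_a$, ordered by $b$. The sites are the sets $\{a,a^*\}$, with chains $L_a$ and $L_{a^*}$. The involution is $(a,b)^*=(b,a)$. Mark one letter in each set $\{a,a^*\}$. Put $\epsilon(a)=0$ if $a$ is marked and $\epsilon(a)=\nu(a)$ otherwise, and let $\nu(a,b)=\epsilon(b)-\epsilon(a)$.

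A representation $R$ of $\dB$ gives a representation $R'$ of $\dB'$. Its space at $\{a,a^*\}$ is $\gr_aR$, where $a$ is the marked letter, and we identify this space with $\gr_{a^*}R$ by $\tau_a$. For every letter $a$, the other flag at the site of $a$ induces a flag in $\gr_aR$ indexed by $L_a$. This provides the two flags of $R'$ at each site. The maps $\tau_{(a,b)}$ are the canonical isomorphisms $\gr_b\gr_aR\cong\gr_a\gr_bR$. After our identifications they are $\sigma^{\nu(a,b)}$--linear.

\medskip
\noindent
2.~The functor $R\mapsto R'$ is conservative, because a map of flagged spaces which is bijective on all subquotients is an isomorphism. We claim that it is full.

Let $R$ and $S$ be representations. At each site, split the two flags simultaneously: $R_s=\bigoplus R_{a,b}$ and $S_s=\bigoplus S_{a,b}$. A map preserving both flags is a collection of blocks $R_{a,b}\to S_{c,d}$ with $c\le a$ and $d\le b$. A morphism $R'\to S'$ is a family of maps $g_a\colon\gr_aR\to\gr_aS$ which commute with the $\tau_a$ and preserve the induced flags, such that $g_a$ and $g_b$ induce the same map $R_{a,b}\to S_{a,b}$. Hence it prescribes, consistently, the blocks with $c=a$ or $d=b$. Setting the other blocks equal to zero gives a lift.

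In particular, $R'\cong S'$ implies $R\cong S$.

\medskip
\noindent
3.~For $m\ge2$, the rule
$$
(a_1,\dots,a_m)\longmapsto\bigl((a_1^*,a_2),\dots,(a_{m-1}^*,a_m)\bigr)
$$
is a bijection from words of length $m$ in $\dB$ to words of length $m-1$ in $\dB'$. It commutes with reversal. Likewise, the letters $c_j=(a_{j-1}^*,a_j)$ define a bijection $w\mapsto w'$ on cyclic words, which respects equivalence and primitivity.

Let $\cL=(U_j,t_j)$ be a local system on $w$. In $R(w,\cL)'$, the summands $U_j\subseteq\gr_{a_j}$ and $U_{j+1}\subseteq\gr_{a_j^*}$ are identified by $t_j$. They form one summand $U'_{j+1}$, at the levels $c_j^*$ and $c_{j+1}$. The identifications $U'_j\cong U_j\cong U'_{j+1}$ define a local system $\cL'$ on $w'$, and
$$
R(w,\cL)'\cong R(w',\cL').
$$
The monodromy changes only by a fixed Frobenius twist. So $\cL\mapsto\cL'$ is bijective on isomorphism classes.

\medskip
\noindent
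4.~We prove existence for all bunches at once, by induction on $q(R)=\sum_s(\dim R_s)^2$. We have
$$
q(R')=\tfrac12\sum_a(\dim\gr_aR)^2\le q(R).
$$
If the inequality is strict, then $R'$ has a decomposition of the required form. By steps 2 and 3, so has $R$.

If equality holds, each flag in a non--zero space $R_s$ has a single jump. The letters $a$ with $\gr_aR\ne0$ are then paired off in two ways, by the involution and by the sites. The two pairings split these letters into disjoint cycles. Each cycle is a primitive cyclic word, and the maps $\tau_a$ form a local system on it. This is the required decomposition.

\medskip
\noindent
5.~A cyclic word is never a rotation of its reverse. Otherwise there is an integer $c$ with $a_{c-j}=a_j^*$ for all $j$. If $c=2j$, then $a_j=a_j^*$. If $c=2j+1$, then $a_{j+1}=a_j^*$, contrary to $a_j^*-a_{j+1}$.

Suppose now that $\bigoplus R(w,\cL_w)\cong\bigoplus R(w,\mathcal M_w)$, where $w$ runs through a finite subset of $\Omega$. Apply the construction of step 1 $m$ times. By step 3, the sites of the resulting bunch are the words of length $m$ in $\dB$, up to reversal. The transform of $w$ visits the sites given by the subwords of length $m$ of the periodic sequence $w$.

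Our words are primitive, pairwise inequivalent, and not rotations of their reverses. So for large $m$, all these sites are distinct. Each non--zero space of the transformed representations is then a single space of a single local system. The given isomorphism therefore identifies the transforms of $\cL_w$ and $\mathcal M_w$. By step 3, $\cL_w\cong\mathcal M_w$.
\end{proof}

\subsection{Indecomposable objects of $\Zip(k)$}

\begin{definition}\label{D:X}
Consider the graph with \emph{Hodge vertices} $(i,n)\in\ZZ^2$ and \emph{de Rham vertices} $[n]$, $n\in\ZZ$. Its edges have two colours.
\begin{itemize}
\item A \emph{$C$--edge} joins $(i,n)$ to $[n]$, and to $(i+r,n+1)$ for each $r\ge1$.
\item A \emph{$D$--edge} joins $(i,n)$ to $[n]$, and to $(i-r,n+1)$ for each $r\ge1$.
\end{itemize}
We call $n$ the \emph{degree} of the vertices $(i,n)$ and $[n]$. The closed bunch $\dX$ has the vertices as sites and the oriented edges as letters. The involution reverses orientation. The two chains of a vertex consist of the $C$--edges and of the $D$--edges starting there, ordered as follows.
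\begin{itemize}
\item At $(i,n)$, the edges to degree $n-1$ come first, by increasing $r$. Next is the edge to $[n]$. Last are the edges to degree $n+1$, by decreasing $r$.
\item At $[n]$, the $C$--edges are ordered by decreasing $i$, and the $D$--edges by increasing $i$.
\end{itemize}
We put $\nu=1$ on $D$--edges entering a de Rham vertex, $\nu=-1$ on $D$--edges leaving one, and $\nu=0$ on all other edges.
\end{definition}

A cyclic word of $\dX$ is simply a \emph{closed walk whose edges alternate in colour}. We fix a set $\Omega$ as in Theorem \ref{T:bunch}, such that each $w\in\Omega$ begins with a $D$--edge.

\begin{definition}\label{D:band}
For $w\in\Omega$ and $T\in\GL_r(k)$, the \emph{band} $\sB(w,T)$ is the following derived $F$--zip. Each edge of the graph corresponds to an elementary complex: of type $P$ if it ends at a de Rham vertex, and of type $Q$ otherwise. Each step of $w$ contributes $r$ copies of this complex to $C$ or to $D$, according to its colour.

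At each vertex of the walk, the adjacent $C$--step gives a summand $k^r$ of $H^n(\gr^iC)$ or $H^n(C)$. The adjacent $D$--step gives a summand $k^r$ of $H^n(\gr_iD)$ or $H^n(D)$. The map $\varphi$ or $\psi$ identifies these two summands. Its matrix is $T$ at the first vertex and the identity at all others.
\end{definition}

\begin{theorem}\label{T:main}
Let $k$ be a perfect field of characteristic $p$.
\begin{enumerate}
\item Every derived $F$--zip over $k$ is isomorphic to a sum $\bigoplus_{w\in\Omega}\sB(w,T_w)$, where $T_w\in\GL_{r_w}(k)$ and almost all $r_w$ are zero.
\item The numbers $r_w$ and the classes of the $T_w$ under \eqref{E:conj} form a complete set of isomorphism invariants.
\item If $k$ is algebraically closed, the indecomposable objects are, without repetition,
\begin{itemize}
\item the bands $\sB(w,1)$ with $\nu(w)\ne0$;
\item the bands $\sB(w,J_m(\lambda))$ with $\nu(w)=0$, where $J_m(\lambda)$ is the Jordan block of size $m\geq1$ with eigenvalue $\lambda\in k^*$.
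\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
1.~To a triple $(C,D,\theta)$ we attach the spaces $R_{(i,n)}=H^n(\gr^iC)$ and $R_{[n]}=H^n(C)$. The spectral datum of $C$ gives one flag in each of them, and the maps $\tau_a$ for the $C$--edges. The spectral datum of $D$, transported by $\theta$, gives the second flags and the maps for the $D$--edges. The orders in Definition \ref{D:X} are those of \eqref{E:flag} and of the filtrations on $H^n$. Since $\varphi$ is $\sigma$--linear and $\psi$ is linear, each $\tau_a$ is $\sigma^{\nu(a)}$--linear. We obtain a functor $\PP\colon\Tri(k)\to\Rep(\dX)$.

\medskip
\noindent
2.~A representation of $\dX$ is the same as two spectral data: one on the spaces $R_{(i,n)}$, $R_{[n]}$, and one of increasing type on the spaces $\sigma^*R_{(i,n)}$, $R_{[n]}$. A morphism of representations is a family of maps which is a morphism for both. Applying Lemma \ref{L:filtered} to each datum separately, we see that $\PP$ is a representation equivalence. By Lemma \ref{L:triples}, so is $\PP\FF$.

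\medskip
\noindent
3.~By construction, $\PP\FF(\sB(w,T))=R(w,\cL)$, where the monodromy matrix of $\cL$ is a Frobenius twist of $T$ depending only on $w$. Such a twist preserves the relation \eqref{E:conj}. So (1) and (2) follow from Theorem \ref{T:bunch}.

Let $k$ be algebraically closed. If $\nu(w)\ne0$, Lang's theorem says that \eqref{E:conj} is transitive on $\GL_r(k)$. If $\nu(w)=0$, it is ordinary conjugation. This proves (3).
\end{proof}

\begin{corollary}
Let $k$ be algebraically closed, and fix Hodge numbers $h(i,n)$. Only finitely many families $(r_w)$ occur among the derived $F$--zips with these Hodge numbers. There are infinitely many isomorphism classes if and only if some $w\in\Omega$ with $\nu(w)=0$ visits each vertex $(i,n)$ at most $h(i,n)$ times.
\end{corollary}

\begin{proof}
The Hodge number of $\sB(w,T)$ at $(i,n)$ is the size of $T$ times the number of visits of $w$ to $(i,n)$. At least half of the vertices of a walk are Hodge vertices. This gives the first claim and the necessity of the condition. Conversely, if $w$ satisfies the condition, add shifted one--dimensional $F$--zips to the bands $\sB(w,\lambda)$ to reach the numbers $h(i,n)$.
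\end{proof}

\begin{example}
A closed walk which stays in degree zero alternates between $[0]$ and vertices $(i_1,0),\dots,(i_h,0)$. It has $\nu=\pm h\ne0$. So over an algebraically closed field, indecomposable classical $F$--zips correspond to primitive cyclic sequences of integers. This recovers the finiteness theorem of \cite{MW}.
\end{example}

\begin{example}
The closed walk $[2],\,(1,2),\,(0,1),\,[1],\,(1,1),\,(0,2)$, starting with a $D$--edge, has $\nu=0$. It gives a one--parameter family of derived $F$--zips in every characteristic.
\end{example}

\section{Derived $F$--zips of algebraic varieties}

From now on, $k$ is algebraically closed.

\subsection{Families}

\begin{proposition}\label{P:spread}
Let $X\to S$ be smooth and proper, with $S$ an integral $k$--scheme of finite type. Let $K$ be an algebraic closure of $k(S)$, and write $\dR(X_K)\cong\bigoplus\sB(w,T_w)$. There is a finitely generated $k$--subalgebra $\mathcal O\subset K$, whose spectrum $S'$ dominates $S$, such that $T_w\in\GL_{r_w}(\mathcal O)$ and
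$$
\dR(X_s)\cong\bigoplus\sB(w,T_w(s))\qquad\text{for all }s\in S'(k).
$$
\end{proposition}

\begin{proof}
After shrinking $S$, the relative derived $F$--zip of $X$ is given by filtered complexes of finite free modules and chain maps $\psi$, $\varphi_i$. Definition \ref{D:band} gives such a presentation of the bands. The isomorphism over $K$, its inverse and the required homotopies are described by finitely many matrices. Choose $\mathcal O$ containing the coordinate ring of $S$, the entries of these matrices, and those of the $T_w^{\pm1}$. The claim follows by base change.
\end{proof}

\begin{corollary}\label{C:strata}
Let $X\to S$ be smooth and proper, with $S$ of finite type over $k$. Then $S$ is a finite disjoint union of locally closed subsets on which all the numbers $r_w(\dR(X_s))$, $s\in S(k)$, are constant.
\end{corollary}

\begin{proof}
The image of $S'$ in Proposition \ref{P:spread} contains a dense open subset. Now use Noetherian induction.
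\end{proof}

\subsection{Bands arising from finite group schemes}

Let $M$ be a Dieudonn\'e module of finite length over the Witt ring $W(k)$, with operators $F$ and $V$. It corresponds to a finite commutative group scheme $G$, which embeds in an abelian variety $A$ by \cite[Th\'eor\`eme 3.1.1]{BBM}. Put $A'=A/G$, $\Lambda=H^1_{\mathrm{crys}}(A)$ and $\Lambda'=H^1_{\mathrm{crys}}(A')$. We normalize the correspondence so that there is an exact sequence
$$
0\longrightarrow\Lambda'\longrightarrow\Lambda\longrightarrow M\longrightarrow0.
$$
By Oda \cite{Od}, the Hodge--de Rham spectral sequence of $A$ degenerates and $H^1_{\mathrm{dR}}(A)=\Lambda/p$. The Hodge and conjugate filtrations are given by
\begin{gather*}
0\to\Lambda/F\xrightarrow{\,V\,}\Lambda/p\to\Lambda/V\to0,\\
0\to\Lambda/V\xrightarrow{\,F\,}\Lambda/p\to\Lambda/F\to0.
\end{gather*}
The maps $\varphi_0$ and $\varphi_1$ are the identities of $\Lambda/V$ and $\Lambda/F$. Here and below we suppress Frobenius twists of the $k$--structures.

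Let $N(M)$ be the derived $F$--zip given by the two--term complex of $F$--zips $H^1_{\mathrm{dR}}(A')\to H^1_{\mathrm{dR}}(A)$, placed in degrees $1$ and $2$. For $g\in\{p,F,V\}$, the snake lemma identifies the kernel of $\Lambda'/g\to\Lambda/g$ with the kernel $M[g]$ of $g$ on $M$, and the cokernel with $M/g$. So $\PP\FF(N(M))$ has the following spaces:
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
(1,1)&[1]&(0,1)&(1,2)&[2]&(0,2)\\ \hline
M[F]&M[p]&M[V]&M/F&M/p&M/V\\ \hline
\end{array}
$$
Its two spectral data are the long exact sequences
\begin{equation}\label{E:six}
\begin{aligned}
C\colon\quad&0\to M[F]\to M[p]\xrightarrow{F}M[V]\to M/F\xrightarrow{V}M/p\to M/V\to0,\\
D\colon\quad&0\to M[V]\to M[p]\xrightarrow{V}M[F]\to M/V\xrightarrow{F}M/p\to M/F\to0.
\end{aligned}
\end{equation}
Up to universal signs, the unlabelled maps are induced by the identity of $M$.

Let $w_0$ be the following closed walk of length $14$, starting with a $D$--edge:
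\begin{gather*}
[2],\ (1,2),\ [2],\ (1,2),\ (0,1),\ [1],\ (0,1),\\
[1],\ (1,1),\ [1],\ (1,1),\ (0,2),\ [2],\ (0,2).
\end{gather*}
It uses the edge between $(1,2)$ and $(0,1)$ once, so it is primitive. Along $D$--edges it enters $[1]$ three times and leaves $[2]$ three times, so $\nu(w_0)=0$. We may assume that $w_0\in\Omega$.

\begin{proposition}\label{P:module}
For every $T\in\GL_r(k)$ there is a Dieudonn\'e module $M$ of length $8r$ such that $\sB(w_0,T)$ is a direct summand of $N(M)$.
\end{proposition}

\begin{proof}
Let $\mu$ be an $r\times r$ matrix over $k$ with $1-\mu$ invertible. Each of the symbols $e,e',a,a',b,b'$ stands for a row of $r$ generators. Let $M$ be the direct sum of the free $W(k)/p^2$--module on $e,e'$ and the $k$--vector space on $a,a',b,b'$. Put $s=pe$ and $s'=pe'$, and define $F$ and $V$ semilinearly by
$$
\begin{array}{|c|cccccc|}
\hline
&e&a&b&e'&a'&b'\\ \hline
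F&a&s'&s&a'&0&s'\\
V&b&s&0&b'&s'&s\mu\\ \hline
\end{array}
$$
Both operators kill $s$ and $s'$, and $FV=VF=p$.

Put $u=a-b'$ and $u'=b'-a\,\sigma(\mu)$. Since $u+u'=a(1-\sigma(\mu))$, the rows $u,u'$ span the same space as $a,b'$. Moreover,
$$
Fu=0,\quad Vu=s(1-\mu),\quad Vu'=0,\quad Fu'=s'(1-\sigma^2(\mu)).
$$
The six spaces therefore have the following bases, each divided into two parts.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
M[F]&M[p]&M[V]&M/F&M/p&M/V\\ \hline
u,s&u,b,s&b,s&e,b&e,a,b&e,a\\
a',s'&u',a',s'&u',s'&e',b'&e',a',b'&e',a'\\ \hline
\end{array}
$$
All maps in \eqref{E:six} respect this division. For the two middle maps, note that $u\equiv a$ modulo $VM$ and $u'\equiv b'$ modulo $FM$. So the first part is a direct summand of $\PP\FF(N(M))$.

This summand is a local system on $w_0$. Its bases at the successive vertices of $w_0$ are
$$
e,\ e,\ b,\ b,\ b,\ b,\ s,\ s,\ s,\ u,\ u,\ a,\ a,\ e.
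$$
Up to sign, each step matches the two adjacent bases, except the step from $s$ to $u$, which is given by $Vu=s(1-\mu)$. Thus the summand corresponds to the band $\sB\bigl(w_0,\pm\sigma^j(1-\mu)^{-1}\bigr)$, where the sign and the integer $j$ do not depend on $\mu$. A suitable choice of $\mu$ makes this matrix equal to $T$.
\end{proof}

\subsection{Threefolds with continuous invariants}

For a smooth algebraic stack $\mathcal Y$, the filtered complexes and the maps $\varphi_i$ forming $\dR(\mathcal Y)$ are defined by smooth descent, see \cite{ABM}. We have $H^n(\gr^iC)=0$ unless $0\le i\le n$, and both spectral sequences converge. If these spaces are finite--dimensional, we get a representation $R(\mathcal Y)$ of $\dX$, which may now be non--zero at infinitely many sites. We allow such representations in this subsection.

We need the following form of the Godeaux--Serre construction.

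\begin{theorem}[{Antieau, Bhatt and Mathew \cite[\S5 and the proof of Theorem 1.2]{ABM}}]\label{T:ABM}
Let $G$ be a finite group scheme over $k$ and $d\ge1$. There are a smooth projective variety $X$ of dimension $d$ and a morphism $X\to BG\times B\mathbb G_m$ such that the pull--back on Hodge cohomology is bijective in total degrees $<d$ and injective in total degree $d$.
\end{theorem}

Here $X$ is the quotient of a complete intersection in a projective space $\mathbf P$ by a free action of $G$. The statement combines the weak Lefschetz theorem for $X\to[\mathbf P/G]$ with the projective bundle formula for $[\mathbf P/G]\to BG$. The map to $B\mathbb G_m$ classifies $\mathcal O(1)$.

\begin{lemma}\label{L:compare}
Let $f\colon R\to S$ be a morphism of representations of $\dX$, both having finite total dimension in each degree. Suppose that at the Hodge vertices, $f$ is bijective in degrees $\le2$ and injective in degree $3$. Then every direct summand of $R$ supported in degrees $\le2$ is isomorphic to a direct summand of $S$.
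\end{lemma}

\begin{proof}
The map $f$ induces morphisms of both spectral sequences. Suppose that on some page it is bijective in degrees $\le2$ and injective in degree $3$. Then it identifies the cycles in degrees $\le2$ and the boundaries in degrees $\le3$. So it has the same property on the next page. By induction, $f$ is bijective on all subquotients of all flags in degrees $\le2$, including those at the de Rham vertices. Hence it is an isomorphism of doubly flagged spaces at each of these sites.

Let $R=N\oplus R''$ with $N$ supported in degrees $\le2$. Let $S''$ be $f(R'')$ in degrees $\le2$ and $S$ in degrees $\ge3$. For an edge $a$ from degree $2$ to degree $3$ we have $\gr_aN=0$, so $\gr_aS''=\gr_aS$. Therefore $S=f(N)\oplus S''$ as representations.
\end{proof}

\begin{theorem}\label{T:geom}
Let $k$ be algebraically closed of odd characteristic $p$.
\begin{enumerate}
\item For every $T\in\GL_r(k)$ there is a smooth projective threefold $X$ such that $\sB(w_0,T)$ is a direct summand of $\dR(X)$.
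\item There is a smooth projective family of threefolds $X\to S$ over a smooth connected curve such that each isomorphism class in $\Zip(k)$ contains $\dR(X_s)$ for at most finitely many $s\in S(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1.~Choose $M$ as in Proposition \ref{P:module}, with $G$, $A$ and $A'$ as above. We first construct a morphism $N(M)\to\dR(BG)$.

Let $J$ be an abelian variety. Both of its spectral sequences degenerate. So the canonical truncations $\tau^{\le1}$ of all filtration steps form a derived $F$--zip $\tau^{\le1}\dR(J)$, which maps to $\dR(J)$. The fibre of its restriction to the origin of $J$ is $H^1_{\mathrm{dR}}(J)[-1]$. We obtain a morphism $H^1_{\mathrm{dR}}(J)[-1]\to\dR(J)$, functorial for homomorphisms.

We have $BG=[A'/A]$. The nerve of the smooth cover $A'\to BG$ is the simplicial abelian variety $J_q=A'\times A^q$, which corresponds to the complex $A\to A'$ under the Dold--Kan correspondence. As $H^1_{\mathrm{dR}}$ is additive, the totalization of $H^1_{\mathrm{dR}}(J_\bullet)[-1]$ is $N(M)$. The totalization of $\dR(J_\bullet)$ is $\dR(BG)$. This gives the required morphism.

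\medskip
\noindent
2.~Write $H_{\mathrm{Hdg}}^t$ for Hodge cohomology of total degree $t$. There is a descent spectral sequence
$$
E_1^{q,t}=H^t_{\mathrm{Hdg}}(J_q)=\textstyle\bigwedge^tH^1_{\mathrm{Hdg}}(J_q)\ \Longrightarrow\ H^{q+t}_{\mathrm{Hdg}}(BG).
$$
In particular, $R(BG)$ is finite--dimensional in each degree. Let $m$ be a primitive root modulo $p$. Multiplication by $m$ on $J_\bullet$ induces an endomorphism of $R(BG)$. The scalar $m$ is fixed by $\sigma$, so the generalized eigenspaces for the eigenvalue $m$ form a direct summand $R_m$ of $R(BG)$. The morphism of step 1 induces $f\colon\PP\FF(N(M))\to R_m$.

Multiplication by $m$ acts on row $t$ by $m^t$. So only the rows with $t\equiv1$ modulo $p-1$ contribute to $R_m$. Since $p$ is odd, these are the row $t=1$ and certain rows with $t\ge3$. The row $t=1$ is precisely the descent spectral sequence of $N(M)$. Hence $f$ is bijective at the Hodge vertices of degree $\le2$. It is injective in degree $3$, where its source vanishes. By Lemma \ref{L:compare}, $\PP\FF(N(M))$ is a direct summand of $R(BG)$.

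\medskip
\noindent
3.~The stack $BG$ is a retract of $BG\times B\mathbb G_m$. So $\PP\FF(N(M))$ is also a summand of $R(BG\times B\mathbb G_m)$. Take $X$ as in Theorem \ref{T:ABM} with $d=3$. By Lemma \ref{L:compare} again, $\PP\FF(N(M))$ is a summand of $\PP\FF(\dR(X))$. Since $\PP\FF$ is a representation equivalence, $N(M)$ is a summand of $\dR(X)$. Proposition \ref{P:module} now gives (1).

\medskip
\noindent
4.~Apply (1) over an algebraic closure of the rational function field $k(z)$, with $r=1$ and $T=z$. The resulting threefold is defined over a finite extension of $k(z)$. So it spreads out to a smooth projective family over a curve. Apply Proposition \ref{P:spread}, and let $S$ be the smooth locus of the curve $S'$ obtained there. Then $z$ is a non--constant unit on $S$, and $\sB(w_0,z(s))$ is a summand of $\dR(X_s)$ for all $s\in S(k)$.

Since $\nu(w_0)=0$, Theorem \ref{T:main} shows that a fixed derived $F$--zip has $\sB(w_0,\lambda)$ as a summand for only finitely many $\lambda$. The function $z$ has finite fibres, and (2) follows.
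\end{proof}

\begin{remark}
In the family just constructed, all the numbers $r_w$ are constant. Hence so are the dimensions of all terms of both spectral sequences. The derived $F$--zips of the fibres differ only in their monodromy matrices.
\end{remark}

\begin{remark}
Theorem \ref{T:main} holds for every $p$, but step 2 of the proof of Theorem \ref{T:geom} needs $p\ne2$. We do not know whether the parameters can vary in a family of surfaces, and we have not determined which sums of bands come from varieties.
\end{remark}

\end{document}
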